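\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\les}{\lesssim}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pa}{\partial}

\title{Large time behavior of the Boussinesq equations with zero viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 2D Boussinesq equations with thermal diffusion and no viscosity in a
bounded container, for initial data of any size. In a rectangle with insulated side
walls which is heated from above, we prove that every solution has bounded enstrophy
and comes to rest, the $L^2$ norm of the velocity decaying at the optimal rate
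$t^{-1/4}$. In a smooth simply connected domain the velocity tends to zero weakly,
and it decays algebraically in $L^2$ for an open class of domains containing all
tilted ellipses. If the container is heated from below, then every solution either
converges exponentially to the conduction state or has vorticity whose $L^2$ norm
outgrows $t^{\gamma}$ for all $\gamma<1/4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the long time dynamics of a heat conducting ideal fluid,
described by the Boussinesq equations
\begin{align}\label{bous}
\begin{split}
 &u_t+u\cdot\nabla u+\nabla P=\rho e_2\\
 &\rho_t+u\cdot\nabla\rho=\kappa\Delta\rho\\
 &\nabla\cdot u=0
\end{split}
\end{align}
on a bounded domain $\Omega\subseteq\mathbb R^2$ with an impermeable boundary,
\begin{equation}\label{slip}
 u\cdot n\big|_{\pa\Omega}=0 .
\end{equation}
The unknowns are the velocity $u$, the pressure $P$, and the temperature $\rho$, while
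$\kappa>0$ is the diffusivity. The conducting part of the boundary is kept at the
temperature $\beta x_2$, so that the conduction state $(u,\rho)=(0,\beta x_2)$ is an
equilibrium. The container is heated from above if $\beta>0$ and from below if
$\beta<0$. The system is an idealization of fluids with a small Prandtl number, such
as liquid metals and stellar interiors (cf.~\cite{CB,L}). As there is no friction,
kinetic energy can be lost only by being converted into temperature fluctuations,
which then diffuse. The question is whether this mechanism is enough to stop an
arbitrary flow.

Global regularity for \eqref{bous} in the plane is due to Chae~\cite{C}, and rougher
data were treated in \cite{DP,HK}. For bounded domains, see Zhao~\cite{Z} and
Huang~\cite{H}. Zhao also considered large times when the boundary temperature is
constant, i.e., $\beta=0$, and proved that the temperature converges exponentially
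while the velocity and the vorticity stay bounded. No decay of the velocity is
possible in that case, since every solution of the Euler equations solves the system.
For $\beta>0$, there is an extensive theory of small perturbations of the conduction
state under partial dissipation; cf.~\cite{ABPW,BPW,KLN,WYZ} and the references
there. In particular, Kang, Lee, and Nguyen remark in \cite{KLN} that their proof of
stability for small data in $\mathbb R^2$ also applies when only thermal diffusion is
present. Large data results are available in the opposite regime of positive viscosity
and zero diffusivity. There, the decay of the velocity was obtained by Doering, Wu,
Zhao, and Zheng~\cite{DWZZ} for stress-free walls, by Kukavica, Massatt, and
Ziane~\cite{KMZ} for no-slip walls, and by Bleitner, Carlson, and Nobili~\cite{BCN}
for Navier-slip walls. These proofs rest on the viscous dissipation, which makes
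$\nm{\nabla u}_{L^2}^2$ integrable in time. To our knowledge, it was not known whether
large solutions come to rest when the viscosity is zero.

The difficulty is visible in the linearized equations. A mode with a large wave vector
$k$ is damped at the rate $\beta k_1^2/(\kappa|k|^4)$, which tends to zero as
$|k|\to\infty$ and is especially small for thin horizontal layers. On the other hand,
the energy identity alone allows the $L^2$ norm of the vorticity to grow almost like
$t^{1/2}$. Thus the energy might survive by moving to small scales quickly enough.

Our first main result, Theorem~\ref{T01}, rules this out in the classical convection
cell, a rectangle with conducting plates and insulated side walls. For $\beta>0$,
every solution has bounded enstrophy and converges to the conduction state at the rate
$t^{-1/4}$. The side walls are essential, as horizontal shear flows are stationary in
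a periodic channel. The proof uses a cancellation between the vorticity and the
temperature gradient, together with a mixed term which recovers a dissipation for
$u_2$. Devices of this kind are familiar from the small data theory
\cite{ABPW,BPW,KLN}. Here the finite thermal dissipation takes the place of smallness.
In Theorem~\ref{T02} we show that the exponent $1/4$ is optimal for the nonlinear
problem, by an energy--enstrophy argument of Arnold's type (cf.~\cite{AK}).

The second main result, Theorem~\ref{T03}, concerns smooth domains with a conducting
boundary. There the wall is a source of enstrophy, and the cancellation is lost. We
prove that the velocity always tends to zero weakly. With the help of a virial
identity, we also obtain algebraic decay in $L^2$ for an open class of domains, without
any uniform bound on the vorticity. Whether the decay is strong in every smooth domain,
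for instance in a disk, remains open.

In the last result, Theorem~\ref{T04}, the container is heated from below. We prove
that the convective instability does not saturate: a solution either converges
exponentially to the conduction state or its vorticity grows algebraically. In the
open class of domains mentioned above, the kinetic energy then tends to infinity as
well. This agrees with the flywheel picture of convection at small Prandtl numbers
\cite{CB,JMW}. Growth was previously established for the fully dissipative system in
$\mathbb R^3$ by Brandolese and Schonbek~\cite{BS}, and for systems without diffusion
by Kiselev, Park, and Yao~\cite{KPY}, who also rely on monotone quantities.

\section{Main theorems}

Let $\beta\neq0$. After rescaling space and time, we may assume that $\kappa=1$ and
$\beta=\pm1$. With $\theta=\rho-\beta x_2$ and $p=P-\beta x_2^2/2$, the system
\eqref{bous} reads
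\begin{align}\label{sys}
\begin{split}
 &u_t+u\cdot\nabla u+\nabla p=\theta e_2\\
 &\theta_t+u\cdot\nabla\theta-\Delta\theta=-\beta u_2\\
 &\nabla\cdot u=0 ,
\end{split}
\end{align}
and it is supplemented with \eqref{slip} and $(u,\theta)(0)=(u_0,\theta_0)$. We
consider two types of containers.
\begin{itemize}
\item[(R)] $\Omega=(0,L_1)\times(0,L_2)$, with $\theta=0$ on the union $\Gamma$ of the
 horizontal sides and $\pa_1\theta=0$ on the vertical sides.
\item[(S)] $\Omega$ is smooth, bounded, and simply connected, with $\theta=0$ on
 $\Gamma=\pa\Omega$.
\end{itemize}
We write $\nm{\cdot}$ for the norm in $L^2(\Omega)$ and use the spaces
\[
 V=\{u\in H^1(\Omega):\nabla\cdot u=0,\ u\cdot n|_{\pa\Omega}=0\},\qquad
 W=\{\theta\in H^1(\Omega):\theta|_\Gamma=0\}.
\]
Each $u\in V$ has the form $u=\nabla^\perp\psi=(-\pa_2\psi,\pa_1\psi)$ with
$\psi\in H^2\cap H^1_0$, and its vorticity is $\omega=\pa_1u_2-\pa_2u_1=\Delta\psi$.
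Let $A=-\Delta$, with the domain $D(A)$ consisting of the $H^2$ functions which satisfy
the boundary conditions for $\theta$, and let $\lambda_1>0$ be its first eigenvalue.

By a \emph{solution} with data $(u_0,\theta_0)\in V\times W$ we mean a pair
\[
 u\in L^\infty_{\loc}([0,\infty);V),\qquad
 \theta\in L^\infty_{\loc}([0,\infty);W)\cap L^2_{\loc}([0,\infty);D(A))
\]
which satisfies \eqref{sys}$_2$ and, for every $v\in V$,
\begin{equation}\label{weak}
 \ddt\int_\Omega u\cdot v=\int_\Omega u\otimes u:\nabla v+\int_\Omega\theta v_2
\end{equation}
in the sense of distributions, where $u\otimes u:\nabla v=u_iu_j\pa_jv_i$. Then
$u_t\in L^\infty_{\loc}V'$ and $\theta_t\in L^2_{\loc}L^2$. Hence $u$ is continuous in
$L^2$ and weakly continuous in $V$, while $\theta$ is continuous in $W$, which gives a
meaning to the initial condition. A solution exists for all such data by
Lemma~\ref{LA1}, and smooth solutions belong to this class. The theorems below hold
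for every solution, so uniqueness plays no role.

\begin{thm}\label{T01}
Assume {\rm(R)} and $\beta=1$, and let $(u_0,\theta_0)\in V\times W$. Then every
solution satisfies
\begin{equation}\label{bound}
 \sup_{t\ge0}\nm{u(t)}_{H^1}+\int_0^\infty\bigl(\nm{u_2}^2+\nm{\Delta\theta}^2\bigr)\,dt\le C
\end{equation}
and
\begin{equation}\label{decay}
 \nm{u(t)}+\nm{\theta(t)}_{H^1}\le C(1+t)^{-1/4},\qquad t\ge0,
\end{equation}
where $C$ depends only on $\Omega$ and on a bound for
$\nm{u_0}_{H^1}+\nm{\theta_0}_{H^1}$. Moreover, for each solution the left side of
\eqref{decay} is $o(t^{-1/4})$ as $t\to\infty$.
\end{thm}

By interpolation, $u$ also decays algebraically in $H^s$ for $s<1$ and in $L^q$ for
$q<\infty$. The next statement shows that the rate in \eqref{decay} cannot be
improved, even if the initial vorticity is assumed to be bounded.

\begin{thm}\label{T02}
Assume {\rm(R)} and $\beta=1$. There is $c>0$, depending only on $\Omega$, with the
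following property. For every $T\ge1$ there exists a solution with smooth initial data
such that $\theta_0=0$, $\nm{\omega_0}_{L^\infty}\le1$, and
\[
 \nm{u(T)}\ge cT^{-1/4}.
\]
\end{thm}

For smooth domains, the strongest conclusions require the following geometric
condition:
\begin{equation}\label{geom}
 \text{there exists $\Psi\in C^2(\overline\Omega)$ with $\Psi|_{\pa\Omega}=0$ and
 $\pa_1\pa_2\Psi<0$ on $\overline\Omega$.}
\end{equation}
It holds for every ellipse $\{ax_1^2+2bx_1x_2+cx_2^2<1\}$ with $b\ne0$, where $\Psi$
may be taken quadratic, and it persists under $C^2$-small deformations of the domain.
It fails if a rectangle with horizontal and vertical sides is inscribed in $\Omega$,
because the integral of $\pa_1\pa_2\Psi$ over such a rectangle vanishes. We shall also
refer to the growth property
\begin{equation}\label{growth}
 \lim_{T\to\infty}T^{-\gamma}\sup_{0\le t\le T}\nm{\omega(t)}=\infty
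 \qquad\text{for every $\gamma<1/4$.}
\end{equation}

\begin{thm}\label{T03}
Assume {\rm(S)} and $\beta=1$, and let $(u,\theta)$ be a solution with data in
$V\times W$.
\begin{enumerate}
\item[(i)] As $t\to\infty$, we have $\nm{\theta(t)}\to0$, $u(t)\to0$ weakly in $L^2$,
 and $t^{-1}\int_0^t\nm{u_2}^2\to0$.
\item[(ii)] If \eqref{geom} holds, then there are $C,\gamma>0$, depending on $\Omega$
 and on the size of the data, such that
 \[
  \nm{u(t)}^2+\nm{\theta(t)}^2\le C(1+t)^{-\gamma},\qquad t\ge0 .
 \]
\item[(iii)] In general, either $\nm{u(t)}\to0$ or \eqref{growth} holds.
\end{enumerate}
\end{thm}

The final theorem covers both types of containers when the heating is from below.

\begin{thm}\label{T04}
Assume {\rm(R)} or {\rm(S)}, and let $\beta=-1$. Every solution with data in
$V\times W$ satisfies either
\begin{equation}\label{expo}
 \nm{u(t)}+\nm{\theta(t)}\le Ce^{-\lambda_1t},\qquad t\ge0,
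\end{equation}
or \eqref{growth}. The second alternative occurs whenever $u_0\ne0$ and
$\nm{u_0}\ge\nm{\theta_0}$. If {\rm(S)} and \eqref{geom} hold, then each solution for
which \eqref{expo} fails also satisfies
\begin{equation}\label{log}
 \nm{u(t)}^2\ge c\log t
\end{equation}
for all sufficiently large $t$, with some $c>0$.
\end{thm}

\section{Proofs for the rectangle}\label{sec03}

We first collect the identities which are valid in both geometries and for both signs
of $\beta$. We write $a\les b$ if $a\le Cb$. In the proofs of the theorems, $C$ may
depend on $\Omega$ and on the size of the data, while in the present list and in
Lemma~\ref{L01} it depends only on $\Omega$. Integrals without limits are taken over
$\Omega$. We use freely the inequalities
\[
 \nm{u}_{H^1}\les\nm{\omega},\qquad \nm{\theta}_{H^1}\les\nm{\nabla\theta},\qquad
 \nm{\theta}_{H^2}\les\nm{\Delta\theta},\qquad \nm{f}_{L^4}^2\les\nm{f}\,\nm{f}_{H^1}.
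\]

By the Lions--Magenes lemma \cite[Chapter~III, Lemma~1.2]{T}, we may take $v=u$ in
\eqref{weak}. We may also use any divergence-free $v\in L^2_{\loc}V$ with
$v_t\in L^2_{\loc}L^2$, provided we add $\int u\cdot v_t$ to the right side. Therefore,
\begin{equation}\label{L2}
 \frac12\ddt\nm{u}^2=\int\theta u_2,\qquad
 \frac12\ddt\nm{\theta}^2+\nm{\nabla\theta}^2=-\beta\int\theta u_2 ,
\end{equation}
and the function $E=\nm{u}^2+\beta\nm{\theta}^2$ satisfies
\begin{equation}\label{energy}
 E'=-2\beta\nm{\nabla\theta}^2 .
\end{equation}
Lemma~\ref{LA2} in the Appendix gives
\begin{equation}\label{enst}
 \frac12\ddt\nm{\omega}^2=\int\omega\,\pa_1\theta .
\end{equation}
Testing \eqref{sys}$_2$ with $-\Delta\theta$, we get
\begin{equation}\label{H1}
 \frac12\ddt\nm{\nabla\theta}^2+\nm{\Delta\theta}^2=\beta\int u_2\Delta\theta-N,
 \qquad N=\int\pa_iu_j\,\pa_i\theta\,\pa_j\theta .
\end{equation}
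Here we used $\int(u\cdot\nabla\theta)\Delta\theta=-N$. For smooth functions this
follows by integration by parts, since $u\cdot\nabla\theta=0$ on $\Gamma$ and
$\pa_n\theta=0$ on the rest of the boundary, and it extends to $V\times D(A)$ by
density. We have
\begin{equation}\label{N}
 |N|\les\nm{\omega}\,\nm{\nabla\theta}_{L^4}^2
 \les\nm{\omega}\,\nm{\nabla\theta}\,\nm{\Delta\theta},
\end{equation}
and thus Young's inequality turns \eqref{H1} into
\begin{equation}\label{par}
 \ddt\nm{\nabla\theta}^2+\nm{\Delta\theta}^2
 \le2\nm{u_2}^2+C\nm{\omega}^2\nm{\nabla\theta}^2 .
\end{equation}

Next, let $w=\nabla^\perp g$, where $\Delta g=\pa_1\theta$ and $g|_{\pa\Omega}=0$. This
is the orthogonal projection of $\theta e_2$ onto $\nabla^\perp H^1_0$ in $L^2$, so that
\[
 \int u\cdot w=\int\theta u_2,\qquad \int\theta w_2=\nm{w}^2\le\nm{\theta}^2,\qquad
 \nm{w}_{H^1}\les\nm{\nabla\theta}.
\]
Using $v=w$ in \eqref{weak}, along with \eqref{sys}$_2$, we find that
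\begin{equation}\label{cross}
 \ddt\int\theta u_2+\beta\nm{u_2}^2
 =\int u_2\Delta\theta-\int u_2\,u\cdot\nabla\theta+\int u\otimes u:\nabla w+\nm{w}^2 .
\end{equation}
Finally, note that
\begin{equation}\label{interp}
 \nm{u}^2=-\int\psi\omega\le\nm{\psi}\,\nm{\omega}.
\end{equation}

In the case (R), the eigenfunctions of the Dirichlet Laplacian and of $A$ are
\begin{equation}\label{basis}
 \sin\frac{m\pi x_1}{L_1}\sin\frac{n\pi x_2}{L_2}\quad(m,n\ge1)
 \qquad\text{and}\qquad
 \cos\frac{m\pi x_1}{L_1}\sin\frac{n\pi x_2}{L_2}\quad(m\ge0,\ n\ge1),
\end{equation}
respectively. Expanding $\psi$ and $g$ in the first family and $\theta$ in the second,
we see that $\nm{w}_{H^2}\les\nm{\Delta\theta}$ and
\begin{equation}\label{cancel}
 \int u_2\Delta\theta=-\int\omega\,\pa_1\theta .
\end{equation}
The reason for \eqref{cancel} is that both $\psi$ and $\pa_1\theta$ vanish on the whole
boundary.

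\begin{proof}[Proof of Theorem~\ref{T01}]
By \eqref{energy}, the function $E$ is nonincreasing and
\begin{equation}\label{finite}
 \int_t^\infty\nm{\nabla\theta}^2\le\frac12E(t),\qquad t\ge0 .
\end{equation}
We start with the bound on the enstrophy. Let $Y=\nm{\omega}^2+\nm{\nabla\theta}^2$.
Adding \eqref{enst} and \eqref{H1} and using \eqref{cancel}, we obtain
\begin{equation}\label{Y}
 \frac12Y'+\nm{\Delta\theta}^2=-N .
\end{equation}
By \eqref{N}, this implies $Y'+\nm{\Delta\theta}^2\les\nm{\nabla\theta}^2Y$. The
coefficient $\nm{\nabla\theta}^2$ is integrable by \eqref{finite}, so Gronwall's
inequality yields
\begin{equation}\label{Ybound}
 Y(t)+\int_0^t\nm{\Delta\theta}^2\le Y(0)e^{CE(0)}\les1,\qquad t\ge0 .
\end{equation}

Next, we show that $u_2$ is square integrable in space and time. For this we need
each nonlinear term in \eqref{cross} to contain a factor $\nm{u_2}$. In the expression
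\[
 u\otimes u:\nabla w=u_1^2\pa_1w_1+u_1u_2(\pa_2w_1+\pa_1w_2)+u_2^2\pa_2w_2 ,
\]
only the first term lacks $u_2$. Since $u_1=0$ on the vertical sides, $u_2=0$ on the
horizontal sides, and $\pa_1u_1=-\pa_2u_2$, we have
\[
 \int u_1^2\pa_1w_1=-2\int u_1w_1\pa_1u_1=2\int u_1w_1\pa_2u_2=-2\int u_2\,\pa_2(u_1w_1).
\]
Consequently,
\begin{align*}
 \Bigl|\int u\otimes u:\nabla w\Bigr|+\Bigl|\int u_2\,u\cdot\nabla\theta\Bigr|
 &\les\nm{u_2}\Bigl(\nm{u}_{L^4}\bigl(\nm{\nabla w}_{L^4}+\nm{\nabla\theta}_{L^4}\bigr)
   +\nm{\nabla u}\,\nm{w}_{L^\infty}\Bigr)\\
 &\les\nm{u_2}\,\nm{\omega}\,\nm{\Delta\theta}.
\end{align*}
We insert this in \eqref{cross} and use \eqref{Ybound} and Young's inequality, obtaining
\[
 \ddt\int\theta u_2+\frac12\nm{u_2}^2\les\nm{\Delta\theta}^2 .
\]
Since $|\int\theta u_2|\le E(0)$, it follows from \eqref{Ybound} that
$\int_0^\infty\nm{u_2}^2\les1$. This proves \eqref{bound}.

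As $\psi$ vanishes on the side walls, the Poincar\'e inequality in $x_1$ gives
$\nm{\psi}\les\nm{\pa_1\psi}=\nm{u_2}$. Hence $\nm{u}^2\les\nm{u_2}$ by \eqref{interp}
and \eqref{Ybound}, and
\[
 E^2\le2\nm{u}^4+2\nm{\theta}^4\les\nm{u_2}^2+\nm{\nabla\theta}^2 .
\]
Thus $\int_0^\infty E^2\les1$. By the monotonicity of $E$,
\[
 tE(t)^2\le2\int_{t/2}^tE^2 ,
\]
and the right side is bounded and tends to zero. Therefore, $E(t)\les(1+t)^{-1/2}$ and
$E(t)=o(t^{-1/2})$.

It remains to estimate $\nabla\theta$. By \eqref{par} and \eqref{Ybound}, we have
$\ddt\nm{\nabla\theta}^2\les E+\nm{\nabla\theta}^2$. Integrating from $s$ to $t+1$ and
averaging over $s\in[t,t+1]$, we get
\[
 \nm{\nabla\theta(t+1)}^2\les\int_t^{t+1}\bigl(E+\nm{\nabla\theta}^2\bigr)\les E(t),
\]
where we used \eqref{finite}. Together with \eqref{Ybound} on $[0,1]$, this gives
\eqref{decay} and the last assertion.
\end{proof}

For the optimality, we show that a stack of thin cells keeps its shape for as long as
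the linear theory predicts.

\begin{proof}[Proof of Theorem~\ref{T02}]
All constants in this proof depend only on $\Omega$. Let $k\ge1$ be an integer,
$h=L_2/k$, and
\[
 \omega_0=\sin\frac{\pi x_1}{L_1}\sin\frac{\pi x_2}{h},\qquad\theta_0=0 .
\]
By Lemma~\ref{LA1}, there is a solution for which the expansions of $\psi$ and $\theta$
in \eqref{basis} involve only the vertical factors $\sin(n\pi x_2/h)$. Denote the
coefficients with respect to the normalized eigenfunctions by $a_{mn}$ and $b_{mn}$,
and set
\[
 \lambda=\frac{\pi^2}{h^2},\qquad\mu_m=\frac{m^2\pi^2}{L_1^2},\qquad
 \lambda_{mn}=\mu_m+n^2\lambda .
\]
Since $\lambda_{mn}\ge\lambda+\mu_m$, we have
\begin{equation}\label{X}
 X:=Y-\lambda E=\sum\lambda_{mn}(\lambda_{mn}-\lambda)a_{mn}^2
 +\sum(\lambda_{mn}-\lambda)b_{mn}^2\ge\lambda\nm{u_2}^2
\end{equation}
and
\[
 D:=\nm{\Delta\theta}^2-\lambda\nm{\nabla\theta}^2
 =\sum\lambda_{mn}(\lambda_{mn}-\lambda)b_{mn}^2\ge\nm{\pa_1\nabla\theta}^2 .
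\]
Also, $X(0)=\mu_1E(0)$ and
\[
 h^2\nm{\pa_2\nabla\theta}^2\le h^2\nm{\Delta\theta}^2=\pi^2\nm{\nabla\theta}^2+h^2D .
\]
From \eqref{energy} and \eqref{Y}, we obtain
\begin{equation}\label{Xeq}
 \frac12X'+D=-N .
\end{equation}

To bound $N$, let $f$ be a component of $\nabla\theta$. By symmetry, each of the $k$
horizontal layers of height $h$ contributes the same amount to the integrals of powers
of $|f|$ and $|\pa_jf|$. Applying Ladyzhenskaya's inequality to $f(x_1,hy)$ on
$(0,L_1)\times(0,1)$, we thus get
\[
 \nm{f}_{L^4}^2\les\nm{f}\bigl(\nm{f}+\nm{\pa_1f}+h\nm{\pa_2f}\bigr)
 \les\nm{\nabla\theta}\bigl(\nm{\nabla\theta}+D^{1/2}\bigr),
\]
with constants independent of $k$. Since $\nm{\omega}\les1$ by Theorem~\ref{T01}, we
conclude that $|N|\le D+C\nm{\nabla\theta}^2$. Then \eqref{Xeq} and \eqref{finite} give
$X(t)\les E(0)$, whence $\nm{u_2}^2\les h^2E(0)$ by \eqref{X}.

Now we use $\lambda\nm{\theta}^2\le\nm{\nabla\theta}^2$ in the second identity of
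\eqref{L2} and obtain
\[
 \ddt\nm{\theta}^2+\nm{\nabla\theta}^2\le\lambda^{-1}\nm{u_2}^2\le C_1h^4E(0).
\]
Integrating and using \eqref{energy}, we find that
\[
 \nm{u(T)}^2=E(0)-\nm{\theta(T)}^2-2\int_0^T\nm{\nabla\theta}^2\ge(1-2C_1h^4T)E(0).
\]
Choose the smallest $k$ for which $4C_1h^4T\le1$. Since $T\ge1$, we then have
$h\gtrsim T^{-1/4}$. As $E(0)=L_1L_2/(4\lambda_{11})\gtrsim h^2$, it follows that
$\nm{u(T)}^2\gtrsim T^{-1/2}$.
\end{proof}

\section{Smooth domains}\label{sec04}

In the case (S), the identity \eqref{cancel} acquires the boundary term
$\int_{\pa\Omega}u_2\pa_n\theta$, which has no sign. We therefore work only with the
bound
\begin{equation}\label{m}
 1+\nm{\omega(t)}\le m(t):=1+\nm{\omega_0}+\int_0^t\nm{\nabla\theta},
\end{equation}
which follows from \eqref{enst}. The first lemma controls the kinetic energy by $m$ and
the thermal dissipation.

\begin{lemma}\label{L01}
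Assume {\rm(S)} and $\beta=\pm1$, and denote
\[
 R=(1+\nm{u})\,m\nm{\nabla\theta}+m^2\nm{\nabla\theta}^2,\qquad
 F_1=\beta\int\theta u_2+\frac18\nm{\nabla\theta}^2 .
\]
Then
\begin{equation}\label{F1}
 F_1'+\frac12\nm{u_2}^2\les R .
\end{equation}
If \eqref{geom} holds, then there is a locally absolutely continuous function $F$ such
that
\begin{equation}\label{F}
 F'+\nm{u}^2\les R
\end{equation}
and
\begin{equation}\label{Fsize}
 -C\nm{u}(1+\nm{\theta})\le F\le C\nm{u}(1+\nm{\theta})+C\nm{\nabla\theta}^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L01}]
We estimate the right side of \eqref{cross}. Integrating by parts and using the trace
inequality $\nm{f}_{L^2(\pa\Omega)}^2\les\nm{f}\,\nm{f}_{H^1}$, we get
\begin{align*}
 \Bigl|\int u_2\Delta\theta\Bigr|
 &\le C\nm{\omega}\,\nm{\nabla\theta}
  +C\bigl(\nm{u_2}\,\nm{\omega}\,\nm{\nabla\theta}\,\nm{\Delta\theta}\bigr)^{1/2}\\
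 &\le\frac18\nm{u_2}^2+\frac18\nm{\Delta\theta}^2+C\nm{\omega}\,\nm{\nabla\theta}.
\end{align*}
Each of the two nonlinear terms is at most
$C\nm{u}_{L^4}^2\nm{\nabla\theta}\les\nm{u}\,\nm{\omega}\,\nm{\nabla\theta}$, and
$\nm{w}^2\les\nm{\nabla\theta}^2$. Multiplying \eqref{cross} by $\beta$ and adding
\eqref{par} multiplied by $1/8$, we obtain $F_1'+\frac58\nm{u_2}^2\les R$, which gives
\eqref{F1}.

Now assume \eqref{geom}, and let $\xi=\nabla^\perp\Psi\in V$. Since
$\pa_1\xi_1=-\pa_1\pa_2\Psi$ is bounded below by a positive constant, there is $c>0$
such that
\[
 u\otimes u:\nabla\xi=u_1^2\pa_1\xi_1+u_1u_2(\pa_2\xi_1+\pa_1\xi_2)+u_2^2\pa_2\xi_2
 \ge c|u|^2-Cu_2^2 .
\]
Taking $v=\xi$ in \eqref{weak}, we arrive at the virial inequality
\[
 -\frac1c\ddt\int u\cdot\xi+\nm{u}^2\le K\nm{u_2}^2+C\nm{\nabla\theta},
\]
where $K>0$ depends only on $\Omega$. Then $F=2KF_1-c^{-1}\int u\cdot\xi$ satisfies
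\eqref{F} and \eqref{Fsize}.
\end{proof}

The second lemma states that a flow cannot hold a fixed amount of energy for a long
time with little dissipation, unless its vorticity is large.

\begin{lemma}\label{L02}
Assume {\rm(R)} or {\rm(S)} and $\beta=\pm1$. Let $a_0,K>0$ and $\epsilon\in(0,1]$.
Suppose that, for some $a\ge a_0$ and an interval $I\subseteq[0,T]$, we have
\[
 a\le\nm{u}^2\le Ka\quad\text{and}\quad\nm{\theta}\le K\quad\text{on $I$},\qquad
 \int_I\nm{\nabla\theta}^2\le Ka .
\]
Then $|I|\le Ca^{-1}M^{4+2\epsilon}$, where $M=\sup_{[0,T]}\nm{\omega}$ and $C$ depends
only on $\Omega$, $a_0$, $K$, and $\epsilon$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L02}]
Let $v=\nabla^\perp G$, where $\Delta G=x_1\theta$ and $G|_{\pa\Omega}=0$, so that
$\int x_1\theta\psi=-\int u\cdot v$. By \eqref{weak},
\[
 \ddt\int x_1\theta\psi=\int x_1\psi\,\theta_t-\int u\otimes u:\nabla v-\int\theta v_2 .
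\]
We use \eqref{sys}$_2$ in the first term on the right. Since $u\cdot\nabla\psi=0$ and
$\int x_1\psi u_2=\frac12\int x_1\pa_1(\psi^2)=-\frac12\nm{\psi}^2$, we get
\begin{equation}\label{obs}
 \ddt\int x_1\theta\psi-\frac\beta2\nm{\psi}^2
 =-\int\nabla(x_1\psi)\cdot\nabla\theta+\int\theta u_1\psi
  -\int u\otimes u:\nabla v-\int\theta v_2 .
\end{equation}
The first, second, and fourth terms on the right are bounded by constant multiples of
$\nm{u}\,\nm{\nabla\theta}$, $\nm{u}^2\nm{\nabla\theta}$, and $\nm{\nabla\theta}^2$. For
the third, let $q=2/\epsilon$. We have
$\nm{\nabla v}_{L^q}\les\nm{\theta}_{L^q}\les\nm{\nabla\theta}$ by elliptic regularity,
which in the rectangle follows by odd reflection. Thus, by the Gagliardo--Nirenberg
inequality,
\[
 \Bigl|\int u\otimes u:\nabla v\Bigr|\le\nm{u}_{L^{2q/(q-1)}}^2\nm{\nabla v}_{L^q}
 \les\nm{u}^{2-\epsilon}\nm{\omega}^\epsilon\nm{\nabla\theta}.
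\]
Now we integrate \eqref{obs} over $I$. On this interval, $\nm{\psi}\ge a/M$ by
\eqref{interp}, and $|\int x_1\theta\psi|\les a^{1/2}$. Since also
$M\gtrsim a^{1/2}\gtrsim1$, the Cauchy--Schwarz inequality in time gives
\[
 \frac{|I|a^2}{M^2}\le Ca+C|I|^{1/2}a^{3/2}M^\epsilon
 \le\frac{|I|a^2}{2M^2}+CaM^{2+2\epsilon},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T03}]
As before, $E$ is nonincreasing and \eqref{finite} holds. In particular, $\nm{u}$ and
$\nm{\theta}$ are bounded. From
$m(t)\le m(t_0)+t^{1/2}(\int_{t_0}^\infty\nm{\nabla\theta}^2)^{1/2}$, we see that
\begin{equation}\label{msize}
 m(t)^2\les1+t\qquad\text{and}\qquad m(t)^2=o(t).
\end{equation}

(i) For the temperature, we use the one-sided continuity argument which is applied to
the velocity in~\cite{KMZ}. The function $\nm{\theta}^2$ is integrable in time, and its
derivative is bounded above by \eqref{L2}. Hence, whenever it exceeds some
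$\delta>0$, it has exceeded $\delta/2$ during a preceding interval of length comparable
to $\delta$. This is impossible at large times, so $\nm{\theta(t)}\to0$.

Let $\varphi\in C_c^\infty(\Omega)$ and $f(t)=\int u_2\varphi$. Then $f=\int u\cdot v$,
where the projection $v$ of $\varphi e_2$ is smooth up to the boundary, and thus $f$ is
uniformly Lipschitz by \eqref{weak}. For every $\tau>0$, the equation \eqref{sys}$_2$
gives
\[
 \int_t^{t+\tau}f=-\Bigl[\int\theta\varphi\Bigr]_t^{t+\tau}
 +\int_t^{t+\tau}\!\!\int\theta\,(u\cdot\nabla\varphi+\Delta\varphi)\to0
 \qquad\text{as $t\to\infty$}.
\]
Therefore, $f(t)\to0$. Every weak limit point of $u(t)$ in $L^2$ thus has the form
$\nabla^\perp\psi_\infty$ with $\psi_\infty\in H^1_0$ and $\pa_1\psi_\infty=0$. This
forces $\psi_\infty=0$, so $u(t)\to0$ weakly.

Finally, we integrate \eqref{F1}. Since $F_1$ is bounded below and
$m'=\nm{\nabla\theta}$, we obtain $\int_0^t\nm{u_2}^2\les m(t)^2$, which is $o(t)$ by
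\eqref{msize}.

(ii) Write $s=1+t$. For $\gamma\in(0,1/2]$ and $T>0$, let
\[
 J_1=\int_0^Ts^{\gamma-1}E\,dt,\qquad J_2=\int_0^Ts^{\gamma}\nm{\nabla\theta}^2\,dt,
 \qquad J_3=\int_0^Ts^{\gamma-2}m^2\,dt .
\]
The constants below do not depend on $\gamma$ or $T$. By \eqref{F}, \eqref{msize}, and
$\nm{\theta}\les\nm{\nabla\theta}$, we have
\begin{equation}\label{FE}
 F'+E\les m\nm{\nabla\theta}+s\nm{\nabla\theta}^2 .
\end{equation}
Since $F\ge-C$ and $F(0)\le C$ by \eqref{Fsize},
\[
 \int_0^Ts^{\gamma-1}F'\,dt=(1+T)^{\gamma-1}F(T)-F(0)+(1-\gamma)\int_0^Ts^{\gamma-2}F\,dt
 \ge-C .
\]
Multiplying \eqref{FE} by $s^{\gamma-1}$ and integrating, we thus get
$J_1\les1+(J_2J_3)^{1/2}+J_2$. Next, as in the proof of Hardy's inequality,
\[
 (1-\gamma)J_3\le m(0)^2+2\int_0^Ts^{\gamma-1}m\nm{\nabla\theta}\,dt
 \le m(0)^2+2(J_2J_3)^{1/2},
\]
so that $J_3\les1+J_2$. Hence
\[
 J_1\le C_2(1+J_2).
\]
On the other hand, \eqref{energy} gives
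\[
 J_2=-\frac12\int_0^Ts^\gamma E'\,dt\le\frac12E(0)+\frac\gamma2J_1 .
\]
With $\gamma=\min\{1/2,1/C_2\}$, the last two inequalities imply $J_1\les1$. Since $E$
is nonincreasing, $E(T)\int_0^Ts^{\gamma-1}dt\le J_1$, and therefore
$E(T)\les(1+T)^{-\gamma}$.

(iii) Since $E$ is monotone and $\nm{\theta}\to0$, the norm $\nm{u}^2$ converges to
some $E_\infty\ge0$. If $E_\infty>0$, then Lemma~\ref{L02} applies with $a=E_\infty/2$
and $I=[t_0,T]$, where $t_0$ is a fixed large time. It gives
$T-t_0\les\sup_{[0,T]}\nm{\omega}^{4+2\epsilon}$ for every $\epsilon\in(0,1]$, with a
constant independent of $T$. This is \eqref{growth}.
\end{proof}

\section{Heating from below}\label{sec05}

For $\beta=-1$, the function $E=\nm{u}^2-\nm{\theta}^2$ is nondecreasing, and its sign
decides between the two alternatives.

\begin{proof}[Proof of Theorem~\ref{T04}]
In this proof, the constants may depend on the solution. We first check that
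\begin{equation}\label{maxp}
 \nm{\theta(t)}\les1,\qquad t\ge0 .
\end{equation}
The temperature $\rho=\theta-x_2$ solves $\rho_t+u\cdot\nabla\rho=\Delta\rho$. It
satisfies $|\rho|\le K_0:=\max_{\overline\Omega}|x_2|$ on $\Gamma$ and $\pa_n\rho=0$ on
the rest of the boundary. Testing with $(\rho-K_0)_+$ and $(\rho+K_0)_-$ shows that the
$L^2$ norms of these two functions do not increase, which gives \eqref{maxp}.

Suppose first that $E(t)\le0$ for all $t$, i.e., $\nm{u}\le\nm{\theta}$. By
\eqref{energy},
\[
 (-E)'=-2\nm{\nabla\theta}^2\le-2\lambda_1\nm{\theta}^2\le-2\lambda_1(-E).
\]
Thus $0\le-E(t)\les e^{-2\lambda_1t}$, and then
$\int_t^\infty\nm{\theta}^2\les e^{-2\lambda_1t}$. In addition, \eqref{L2} gives
$\ddt\nm{\theta}^2\le2\nm{\theta}^2$, so that
\[
 \nm{\theta(t+1)}^2\le e^2\int_t^{t+1}\nm{\theta}^2\les e^{-2\lambda_1t}.
\]
This proves \eqref{expo}. If $E(0)\ge0$ in this case, then $E\equiv0$ by monotonicity.
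Then $\theta\equiv0$ by \eqref{energy}, and hence $u_0=0$. Therefore, this case does
not occur when $u_0\ne0$ and $\nm{u_0}\ge\nm{\theta_0}$.

Now suppose that $a_0=E(t_0)>0$ for some $t_0$. By \eqref{maxp} and the monotonicity
of $E$,
\begin{equation}\label{comp}
 a_0\le E(t)\le\nm{u(t)}^2\les E(t),\qquad t\ge t_0 .
\end{equation}
For $T>t_0$, the intervals
\[
 I_j=\{t\in[t_0,T]:2^ja_0\le E(t)\le2^{j+1}a_0\},\qquad j\ge0,
\]
cover $[t_0,T]$, and $\int_{I_j}\nm{\nabla\theta}^2\le2^{j-1}a_0$ by \eqref{energy}.
Lemma~\ref{L02} applies on $I_j$ with $a=2^ja_0$ and with $K$ independent of $j$ and
$T$. Summing in $j$, we get
\[
 T-t_0\les\sum_{j\ge0}2^{-j}\sup_{[0,T]}\nm{\omega}^{4+2\epsilon}
\]
for every $\epsilon\in(0,1]$, and \eqref{growth} follows.

It remains to prove \eqref{log} in this second case, assuming (S) and \eqref{geom}.
Let $T\ge t_0+1$, and denote
\[
 a=E(T),\qquad\eta=\int_T^{2T}\nm{\nabla\theta}^2=\frac12\bigl(E(2T)-E(T)\bigr).
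\]
We claim that $\eta$ is bounded below by a positive constant for all large $T$. We may
assume that $\eta\le1$. Then $a\le\nm{u}^2\les a$ on $[T,2T]$ by \eqref{comp}. Also,
$\int_0^{2T}\nm{\nabla\theta}^2\les a$ by \eqref{energy}, so that $m\les(Ta)^{1/2}$ on
$[T,2T]$. Consequently,
\[
 \int_T^{2T}R\les a^{1/2}(Ta)^{1/2}(T\eta)^{1/2}+Ta\eta\les Ta\eta^{1/2},
 \qquad\frac1T\int_T^{2T}|F|\les a ,
\]
where the second bound comes from \eqref{Fsize} and \eqref{maxp}. We multiply
\eqref{F} by $\phi(t)=1-|2t/T-3|$, which vanishes at $T$ and $2T$, and integrate over
$[T,2T]$. Since $\int_T^{2T}\phi=T/2$ and $|\phi'|=2/T$, we obtain
\[
 Ta\les a+Ta\eta^{1/2},
\]
which proves the claim. Thus there are $c,T_1>0$ such that $E(2T)\ge E(T)+c$ for
$T\ge T_1$. Iterating and using the monotonicity of $E$, we conclude that
$\nm{u(t)}^2\ge E(t)\gtrsim\log t$ for all large $t$.
\end{proof}

\appendix
\section{Existence and the enstrophy balance}

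We include here the proofs of two standard facts about our class of solutions. Both
hold in the cases (R) and (S) and for $\beta=\pm1$.

\begin{lemma}\label{LA1}
For every $(u_0,\theta_0)\in V\times W$ there exists a solution. In the case {\rm(R)},
if the expansions of $\psi_0$ and $\theta_0$ in \eqref{basis} contain only indices $n$
divisible by a given integer $k$, then the solution may be chosen to have this property
for all times.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LA1}]
Let $P_j$ and $Q_j$ be the orthogonal projections onto the first $j$ eigenfunctions of
the Dirichlet Laplacian and of $A$. In the case (R), we use the bases \eqref{basis}.
Consider the system
\[
 \pa_t\omega^j+P_j(u^j\cdot\nabla\omega^j-\pa_1\theta^j)=0,\qquad
 \pa_t\theta^j+A\theta^j+Q_j(u^j\cdot\nabla\theta^j+\beta u_2^j)=0
\]
with the data $(P_j\omega_0,Q_j\theta_0)$, where $u^j=\nabla^\perp\psi^j$ and $\psi^j$
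solves $\Delta\psi^j=\omega^j$ with zero boundary values. Testing the first equation
with $\psi^j$ and $\omega^j$, and the second with $\theta^j$ and $A\theta^j$, we see
that \eqref{L2}, \eqref{enst}, and \eqref{par} hold for the approximations. On any
finite time interval, \eqref{L2} bounds $u^j$ in $L^\infty L^2$ and $\theta^j$ in
$L^2W$. Then \eqref{enst} bounds $u^j$ in $L^\infty V$, and \eqref{par} bounds
$\theta^j$ in $L^\infty W\cap L^2D(A)$. By the equations, $\pa_tu^j$ is bounded in
$L^\infty V'$ and $\pa_t\theta^j$ in $L^2L^2$. The Aubin--Lions lemma gives a
subsequence along which $u^j$ converges in $C_tL^4$ and $\theta^j$ converges in
$C_tL^2\cap L^2W$. This suffices to pass to the limit in \eqref{weak} and
\eqref{sys}$_2$. The divisibility condition is preserved by the nonlinear terms and by
the projections, so it holds for the approximations and for their limit.
\end{proof}

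\begin{lemma}\label{LA2}
Every solution satisfies
\[
 \nm{\omega(t)}^2=\nm{\omega_0}^2+2\int_0^t\!\!\int\omega\,\pa_1\theta,\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LA2}]
Taking $v=\nabla^\perp\varphi$ with $\varphi\in C_c^\infty(\Omega)$ in \eqref{weak}, we
find that
\begin{equation}\label{vort}
 \omega_t+\nabla\cdot(u\omega)=f:=\pa_1\theta
\end{equation}
in the sense of distributions in $\Omega$. Extend $\omega$ and $f$ by zero, and extend
$u$ to a divergence-free field in $H^1(\mathbb R^2)$ by applying a bounded extension
operator to $\psi$. We claim that \eqref{vort} then holds in $\mathbb R^2$. In the case
(S), let $d=\operatorname{dist}(\cdot,\pa\Omega)$ and $\chi_\delta=\chi(d/\delta)$,
where $\chi$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. Since
$u\cdot n=0$, Hardy's inequality shows that $(u\cdot\nabla d)/d$ is square integrable
near the boundary. Thus $u\cdot\nabla\chi_\delta\to0$ in $L^2$, locally in space-time.
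In the case (R), the same holds with $\chi_\delta$ a product of such cut-offs in $x_1$
and in $x_2$. Testing \eqref{vort} with $\chi_\delta\varphi$, where
$\varphi\in C_c^\infty(\mathbb R^2)$, and letting $\delta\to0$ proves the claim.

Denote mollification in space by the superscript $\delta$. The commutator lemma of
DiPerna and Lions \cite[Lemma~II.1]{DL} states that, for a divergence-free
$u\in L^1(0,T;H^1(\mathbb R^2))$ and $\omega\in L^\infty(0,T;L^2(\mathbb R^2))$,
\[
 r^\delta=u\cdot\nabla\omega^\delta-\bigl(\nabla\cdot(u\omega)\bigr)^\delta\to0
 \qquad\text{in $L^1(0,T;L^1_{\loc}(\mathbb R^2))$}.
\]
We have $\omega^\delta_t+u\cdot\nabla\omega^\delta=f^\delta+r^\delta$, and all terms are
supported in a fixed ball. Let $B_K(0)=0$ and $B_K'(s)=2\max\{-K,\min\{s,K\}\}$.
Multiplying by $B_K'(\omega^\delta)$, integrating, and letting $\delta\to0$, we obtain
\[
 \int B_K(\omega(t))=\int B_K(\omega_0)+\int_0^t\!\!\int B_K'(\omega)f .
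\]
This holds for every $t$, since $\omega$ is weakly continuous in $L^2$. The lemma
follows by letting $K\to\infty$.
\end{proof}

\end{document}
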